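# Sharp limits on work extraction with a finite repertoire of feedback protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller that can run only $N$ protocols cannot use everything a measurement tells it. Hartle *et al.* identified the resulting entropy production with a conditional mutual information, to be minimized over partitions of the outcomes. We determine how large this minimum can be. Consider a system with $d$ states and a measurement carrying information $I$ of at most one bit. Within absolute constant factors, the worst-case dissipated and extracted fractions of $k_BTI$ are $\Theta$ and $1-\Theta$, where $\Theta=(1+N/\Lambda)^{-2/(d-1)}$ and $\Lambda=\lceil\log_2(1+4/I)\rceil$. We also give the dissipation law for all larger $I$. For each $d$, it follows that $O(\log(1/I))$ protocols achieve any fixed efficiency below one, which disproves a conjecture of Bhatt, Nazer, Ordentlich and Polyanskiy. Finally, we find the exact asymptotic coefficient of the worst-case dissipation for large repertoires. It is $\pi^2/24$ for two states and tends to $1/2$ for many states.

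## I. Introduction

Cells, organisms and machines draw free energy from surroundings that they observe imperfectly, and they respond with a small number of behaviors. Since Szilard's engine [1], the thermodynamics of information has established what an observation is worth. A measurement with mutual information $I$ raises the extractable work by at most $k_BTI$ [2,3], a principle tested with colloids and single electrons [4]. Reaching this bound generally requires a different protocol for every outcome.

Hartle *et al.* [5] asked what happens when only $N$ protocols are available. For a given partition of the outcomes into actions, they found the optimal protocols and showed that the entropy production is a conditional mutual information. The minimization over partitions was left open, apart from noise-free measurements and a numerical example. Their result therefore does not say how many protocols a controller with a noisy sensor needs.

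The same minimization appears in information theory as channel output quantization. It can be solved efficiently for $d=2$ states [6] but is computationally hard in general [7]. At fixed $d$, the worst-case loss decays as $N^{-2/(d-1)}$ [8,9]. The prefactor in the upper bound has been reduced to order $d$ [10,11], and a bound of order $N^{-2/d}\ln^2d$ is also known [12]. The related problem of covering the probability simplex in relative entropy, including with few centers, is studied in Ref. [13].

These bounds say little when $I$ is small. The closest earlier work on that regime is by Bhatt *et al.* [10]. For two states, they showed that retaining a fixed fraction of $I$ takes of order $\log(1/I)$ actions in the worst case. For $d$ states, they showed that roughly $[\log(d/I)]^{\eta(d-1)}$ actions retain a fraction $\eta$. They conjectured that the power $d-1$ of the logarithm is necessary for $\eta$ near one.

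Here we determine the joint dependence on $N$, $d$ and $I$, with upper and lower bounds that differ by absolute constants. A single power of the logarithm suffices for every $d$.

Section II sets up the problem. Section III gives an explicit repertoire, the worst-case dissipation law and its exact large-$N$ coefficient. Section IV treats the extracted work, including for repertoires so small that most of the information is wasted. Applications follow in Sec. V and a discussion in Sec. VI. The proofs are in Appendices A–F, and Table I lists the notation.

## II. Framework

### A. Work extraction with $N$ quenches

We use the setting of Ref. [5]. A system with states $x\in\{1,\dots,d\}$, $d\ge2$, has Hamiltonian $H$ and initial distribution $\rho_0$. Its free energy exceeds the equilibrium value at temperature $T$ by $\Delta\mathcal F_H$. A measurement with discrete or continuous outcome $m$ leaves the posterior $\rho_m$. Its mutual information, in nats, is $I_{X;M}=\langle D(\rho_m\|\rho_0)\rangle$, where $D$ is the Kullback–Leibler divergence and brackets average over $m$.

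The controller quenches to one of $N$ Hamiltonians $H_n$ and lets the system relax to the corresponding equilibrium distribution $c_n$. It then restores $H$ quasi-statically. With lookup table $n(m)$, the average extracted work is [5]

$$
\langle W\rangle=\Delta\mathcal F_H+k_BT\left[I_{X;M}-\langle D(\rho_m\|c_{n(m)})\rangle\right].\tag{1}
$$

The last average is the entropy production. Write $L=n(M)$ for the action. The main result of Ref. [5] is that the best $c_n$ is the mean of $\rho_m$ given $L=n$, and that the entropy production is then $I_{X;M|L}$. Since $L$ is a function of $M$, we have $I_{X;M}=I_{X;L}+I_{X;M|L}$. The least entropy production and the largest work gain, in units of $k_BT$, are thus

$$
\Sigma_N=\inf_L I_{X;M|L}=\inf_{c_1,\dots,c_N}\Big\langle\min_nD(\rho_m\|c_n)\Big\rangle,\qquad
G_N=I_{X;M}-\Sigma_N=\sup_LI_{X;L}.\tag{2}
$$

Other cyclic isothermal protocols cannot do better. The controller acts only through $L$, so the second law with feedback [2,3] gives $\langle W\rangle\le\Delta\mathcal F_H+k_BTI_{X;L}$.

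### B. Worst-case performance

To obtain guarantees valid for every initial state and every sensor, we define

$$
\Sigma^*(d,N,I)=\sup_{I_{X;M}\le I}\Sigma_N,\qquad G^*(d,N,I)=\inf_{I_{X;M}=I}G_N.\tag{3}
$$

The unconstrained value $\Sigma^*(d,N,\infty)$ is called the degrading cost [8,9], and $G^*$ is the information distillation function of Ref. [10]. Our results involve

$$
k=d-1,\qquad\Lambda=\left\lceil\log_2\left(1+\frac4I\right)\right\rceil,\qquad\Theta=\left(1+\frac N\Lambda\right)^{-2/k}.\tag{4}
$$

We write $f\lesssim g$ if $f\le Cg$ for a numerical constant $C$ independent of $d$, $N$ and $I$. We write $f\asymp g$ if both $f\lesssim g$ and $g\lesssim f$.

## III. Dissipation under control limitations

### A. A repertoire built from shells

We first sort the outcomes by how far they move the distribution, using the squared Hellinger distance

$$
h_m=\sum_x\left(\sqrt{\rho_m(x)}-\sqrt{\rho_0(x)}\right)^2\le2.
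$$

Let $r_m$ be the smallest of the $\Lambda$ numbers $2,1,\frac12,\dots,2^{2-\Lambda}$ that is at least $h_m$. Outcomes with the same $r_m$ form a shell. Since $2^{2-\Lambda}\le I$ and $h_m\le D(\rho_m\|\rho_0)$, every measurement with $I_{X;M}\le I$ satisfies

$$
\langle r_m\rangle\le2\langle h_m\rangle+I\le3I.\tag{5}
$$

Within a shell, we round each entry of $\sqrt{\rho_m}$ upward to a grid, square it and normalize. Rounding upward prevents the quench from giving an occupied state too high an energy.

Appendix B proves the following covering bound. Take any Euclidean ball of squared radius $r$ and any real $N'\ge10^k$. There are at most $N'$ quenches such that every distribution $\rho$ with $\sqrt\rho$ in the ball obeys

$$
\min_nD(\rho\|c_n)\le200\,r\,(N')^{-2/k}.\tag{6}
$$

Giving each shell the budget $N'=N/\Lambda$ and using Eq. (5), we find

$$
\Sigma^*(d,N,I)\le600\,I\left(\frac\Lambda N\right)^{2/k}.\tag{7}
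$$

This holds for all $N$. If $N/\Lambda<10^k$, the right side exceeds $I$, and the single quench $c=\rho_0$ suffices. The repertoire depends only on $\rho_0$, $N$ and $I$, so it need not be redesigned when the sensor changes. The action is found from $\rho_m$ in $O(d)$ arithmetic operations.

Sorting outcomes on a geometric scale was used for binary problems in Refs. [10,14], and square-root coordinates appear in Refs. [9,12]. The improvement comes from using one scale for the whole posterior. Reference [10] splits the problem into $d-1$ binary ones and pays a logarithm for each.

### B. The worst-case law

Equation (7) cannot be improved beyond its constant. For each $d$ and each $I\le1/16$, Appendix C constructs a measurement with $I_{X;M}=I$ whose information is spread evenly over about $\Lambda/2$ scales. For every $N$, it satisfies

$$
\Sigma_N\ge\frac{54^{-2/k}}{274}\,I\,\Theta.\tag{8}
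$$

For strong measurements, grouping the states into about $\ln N$ blocks caps the loss at about $\ln(d/\ln N)$. Combining the regimes (Appendix D) gives our first main result. For all $d\ge2$, $N\ge1$ and $I>0$,

$$
\boxed{\;\Sigma^*(d,N,I)\asymp\min\left\{I,\ \ln\left(2+\frac d{\ln 2N}\right)\right\}\left(1+\frac N\Lambda\right)^{-2/(d-1)}.\;}\tag{9}
$$

In particular, $\Sigma^*\asymp I\Theta$ for $I\le\ln2$. For $N\ge2^d$, the degrading cost is of order $N^{-2/(d-1)}$, with no prefactor that grows with $d$.

### C. The exact coefficient for large repertoires

Let $Q_k$ be Zador's constant [15], defined so that the least mean squared error of an $N$-point quantizer of the unit $k$-cube is asymptotic to $Q_kN^{-2/k}$. Our second main result, proved in Appendix F, is that for every $d\ge2$,

$$
\boxed{\;\lim_{N\to\infty}N^{2/k}\,\Sigma^*(d,N,\infty)=K_d:=\frac{Q_k}2\left[\frac{\pi^{d/2}}{\Gamma(d/2)}\right]^{2/k}.\;}\tag{10}
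$$

The known values $Q_1=1/12$ and $Q_2=5/(18\sqrt3)$, together with $Q_k\sim k/(2\pi e)$ [15], give

$$
K_2=\frac{\pi^2}{24}\approx0.411,\qquad K_3=\frac{5\pi}{18\sqrt3}\approx0.504,\qquad\lim_{d\to\infty}K_d=\frac12.\tag{11}
$$

Classical high-resolution theory concerns one fixed source. In Eq. (10) the measurement may depend on $N$, and its posteriors may accumulate at the boundary of the simplex, where $D$ is not approximately quadratic. The limit is attained when the posteriors follow the Jeffreys distribution, which is also least favorable in universal coding [16].

## IV. The guaranteed value of information

When $\Theta$ is of order one, Eq. (9) does not say whether any work is gained. A small repertoire cannot resolve the individual components of the posterior, so a different construction is needed.

We divide the states into blocks. Starting from $-k_BT\ln\rho_0$, each level is assigned a small energy shift whose sign is drawn at random once and then fixed. After measuring, the controller chooses only which blocks to shift and how strongly. Appendix E shows that for every system and measurement with $I_{X;M}=I>0$, and every $N\ge2$,

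$$
G_N\ge\frac I{4480}\min\left\{1,\ \frac1d\ln\left(1+\frac N\Lambda\right)\right\}.\tag{12}
$$

The measurements of Appendix C show that no repertoire guarantees more, up to a constant. This is our third main result. For all $d\ge2$, $N\ge2$ and $0<I\le\ln2$,

$$
\boxed{\;G^*(d,N,I)\asymp I\min\left\{1,\ \frac1d\ln\left(1+\frac N\Lambda\right)\right\}\asymp I\,(1-\Theta).\;}\tag{13}
$$

The case $d=2$ is Theorem 1 of Ref. [10].

Equations (9) and (13) describe three regimes. Until $N$ reaches $\Lambda$, the guaranteed work grows linearly in $N$, because each new action serves another shell. Beyond that point, each doubling of the repertoire adds of order $k_BTI/d$. Once $N/\Lambda$ is exponentially large in $d$, most of the work is recovered and the remainder falls as $N^{-2/(d-1)}$.

## V. Some applications

### A. The number of protocols needed for a given efficiency

By Eq. (7), a fraction $1-\varepsilon$ of $k_BTI$ can always be extracted once

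$$
N\ge\Lambda\,(600/\varepsilon)^{(d-1)/2}.\tag{14}
$$

For $I\le1/16$, Eq. (8) shows that some measurements require $N\ge\Lambda[(274\varepsilon)^{-(d-1)/2}/54-1]$.

Conjecture 1 of Ref. [10] asserts that for each $d\ge3$ there are $\eta(d)<1$ and $c(d)>0$ such that $G^*<\eta(d)I$ whenever $I$ is small enough and $N<c(d)[\log(1/I)]^{d-1}$. Taking $\varepsilon=1-\eta(d)$ in Eq. (14) and letting $I\to0$ disproves it for every $d\ge3$. For $d=2$, Eq. (14) improves the sufficient size in Ref. [10] from order $\Lambda/\varepsilon$ to the optimal order $\Lambda/\sqrt\varepsilon$.

If erasure is charged at $k_BTI$, as in Ref. [5], the net yield is $\Delta\mathcal F_H-k_BT\Sigma_N$. Equation (14) with $\varepsilon=\Delta\mathcal F_H/(k_BTI)$ then guarantees that the controller breaks even.

### B. A controller with a single switch

For $N=2$, Appendix E gives $G_2\ge I/(560\,d\Lambda)$. By Eq. (13), this has the optimal order for $I\le\ln2$. A measurement carrying one bit is therefore worth of order $k_BT/d$ to such a controller in the worst case. Theorem 2 of Ref. [10] guarantees only order $k_BT/(d\ln d)$.

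### C. Random initial distributions

Reference [5] also considers an initial distribution selected by a random label $A$, of which $M$ is a noisy observation. The entropy production is then $I_{X;A|L}$. Since $X-A-M-L$ is a Markov chain,

$$
\inf_LI_{X;A|L}=I_{X;A|M}+\Sigma_N.\tag{15}
$$

The first term is due to sensor noise, and our bounds apply to the second. For the three-state systems examined numerically in Ref. [5], the second term is at most $(K_3+o(1))/N$, regardless of the number, positions and weights of the candidate distributions.

## VI. Conclusions and Discussion

We have determined the worst-case thermodynamic cost of a finite action repertoire. The number of states fixes how quickly the dissipation falls with $N$. The weakness of the measurement multiplies the required repertoire by one logarithmic factor, so it costs only about $\log_2\log_2(1/I)$ extra bits to label the action, whatever $d$ is.

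The results have several limits. They are worst-case statements, and a particular sensor may need far fewer actions. Apart from $K_d$, the constants have not been optimized. The lower bound (12) holds for all $I$, but we have proved it tight only up to one bit, and it is not tight at $I=\ln d$ for large $d$. As in Ref. [5], we allow quasi-static driving and do not charge for computing the action. A natural next question is how the required repertoire changes when each protocol must finish in finite time.

## Appendix A: Elementary inequalities

In the appendices we write $p=\rho_0$ and $q=\rho_m$, and $|\cdot|$ is the Euclidean norm.

For scalars $q\ge0$ and $c>0$, let $\phi(q,c)=q\ln(q/c)-q+c$, and set $\phi(0,0)=0$. Differentiating in $\sqrt c$ and applying the mean value theorem gives

$$
\phi(q,c)=\int_{\sqrt q}^{\sqrt c}2(t-\sqrt q)\Big(1+\frac{\sqrt q}t\Big)dt=(1+\vartheta)(\sqrt q-\sqrt c)^2,\tag{A1}
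$$

for some $\vartheta$ between $1$ and $\sqrt{q/c}$. Taylor's theorem in $q$ and the inequality $\ln t\le t-1$ give, respectively, the two sides of

$$
\frac{(q-c)^2}{2\max\{q,c\}}\le\phi(q,c)\le\frac{(q-c)^2}c.\tag{A2}
$$

For vectors, put $\Phi(q,c)=\sum_x\phi(q_x,c_x)$. If $q$ is normalized and $Z=\sum_xc_x$, then $\ln Z\le Z-1$ yields

$$
D(q\|c/Z)\le\Phi(q,c),\tag{A3}
$$

with equality when $Z=1$. By Eq. (A1), $D(q\|c)\ge|\sqrt q-\sqrt c|^2$ for normalized $q$ and $c$.

Finally, Stirling's lower bound shows that the volume of the unit $k$-ball satisfies

$$
\omega_k\le(2\pi e/k)^{k/2}/\sqrt{\pi k}.\tag{A4}
$$

## Appendix B: The covering bound

Here we prove Eq. (6). Let the ball have center $u\in\mathbb R^d$. Set $\xi=(N')^{1/k}/10\ge1$ and $\delta=\sqrt{r/d}/\xi$. To each distribution $q$ with $|\sqrt q-u|^2\le r$, assign

$$
z_x=\lceil\sqrt{q_x}/\delta\rceil,\qquad c_x=\delta^2z_x^2.
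$$

Since $c_x\ge q_x$, Eqs. (A1) and (A3) give

$$
D(q\|c/Z)\le2d\delta^2=200\,r\,(N')^{-2/k}.
$$

It remains to count the vectors $z$ that occur. No two differ by a nonzero multiple of $\mathbf 1=(1,\dots,1)$. Indeed, $z'_x\ge z_x+1$ for all $x$ would give $q'_x>q_x$ for all $x$, contradicting normalization.

Let $F=(-1,0]^k\times\{0\}$. The sets $z-z_d\mathbf 1+F$ are therefore disjoint unit cubes in the hyperplane where the last coordinate vanishes. The orthogonal projection $\Pi$ onto $\mathbf 1^\perp$ is injective on this hyperplane and multiplies volumes by $d^{-1/2}$. Hence the sets $\Pi(z+F)$ are disjoint, each of volume $d^{-1/2}$.

Every point of $z+F$ differs from $\sqrt q/\delta$ by at most one in each coordinate. All the projected sets thus lie within distance $\sqrt r/\delta+\sqrt d=\sqrt d\,(1+\xi)$ of $\Pi u/\delta$. Their number is at most

$$
\omega_k\,d^{d/2}(1+\xi)^k\le\frac2{\sqrt\pi}(2\pi e)^{k/2}(2\xi)^k\le(10\xi)^k=N'.
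$$

Here we used Eq. (A4) and $(1+1/k)^{k+1}\le4$.

## Appendix C: Measurements that are hard to exploit

### 1. A measurement with many scales

For $v\in[-1,1]^k$, define the distribution $q^v$ by

$$
q^v_x=\frac{1+v_x}{2k}\quad(x\le k),\qquad q^v_d=\frac12-\frac1{2k}\sum_{x\le k}v_x,
$$

and take $p=q^0$. Equation (A2) and the Cauchy–Schwarz inequality give

$$
D(q^v\|q^z)\ge\frac{|v-z|^2}{8k},\qquad D(q^v\|p)\le\frac{|v|^2}k.\tag{C1}
$$

Let $U\in\mathbb R^k$ have independent entries uniform on $[-1,-\frac12]\cup[\frac12,1]$. Its density is at most one, $\sqrt k/2\le|U|\le\sqrt k$, and $\langle|U|^2\rangle=7k/12$.

For $I\le1/16$, put $J=\lfloor\log_4(1/(4I))\rfloor\ge1$. Then $J\le\Lambda\le2J+7\le9J$. The outcome is $V=2^{-j}U$ with probability $\alpha4^j$, for $j=0,\dots,J-1$, and $V=0$ otherwise. Its posterior is $q^V$. Since $\langle V\rangle=0$, this specifies a measurement with prior $p$.

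The mutual information is proportional to $\alpha$, and by Eq. (C1) it lies between $7\alpha J/96$ and $7\alpha J/12$. We choose $\alpha$ to make it equal to $I$, so that

$$
I\le\alpha J\le14I.\tag{C2}
$$

This choice is admissible. The total probability $\alpha(4^J-1)/3$ is at most $14I<1$ for $J=1$, and at most $7/12$ for $J\ge2$.

For any lookup table, the optimal quenches are $q^{z_n}$, where $z_n$ is the mean of $V$ given $L=n$.

### 2. Its dissipation

Define $\epsilon$ by $(2\pi e\epsilon^2)^{k/2}=\min\{1,J/N\}/6$, so that $\epsilon<1/4$. Let $P_j$ be the probability that $|U-2^jz_n|\le\epsilon\sqrt k$ for some $n$.

For a given $n$, this event requires $\sqrt k/4\le2^j|z_n|\le5\sqrt k/4$, which holds for at most three values of $j$. For each such value, Eq. (A4) bounds its probability by $(2\pi e\epsilon^2)^{k/2}$. Summing over $n$ gives $\sum_jP_j\le J/2$. Therefore

$$
I_{X;M|L}\ge\frac{\langle\min_n|V-z_n|^2\rangle}{8k}\ge\frac{\alpha\epsilon^2}8\sum_j(1-P_j)\ge\frac{I\epsilon^2}{16}.
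$$

Since $32\pi e<274$ and $\min\{1,J/N\}\ge1/[9(1+N/\Lambda)]$, this proves Eq. (8).

### 3. Its work yield

Write $[y]_+=\max\{y,0\}$ and $Y_{nj}=[2U\cdot2^jz_n-|2^jz_n|^2]_+$. By Eq. (C1) and the definition of $z_n$,

$$
kI_{X;L}\le\langle|z_L|^2\rangle=\langle2V\cdot z_L-|z_L|^2\rangle\le\alpha\sum_{j=0}^{J-1}\Big\langle\max_nY_{nj}\Big\rangle.\tag{C3}
$$

Fix $n$ with $z_n\ne0$, and let $\zeta=U\cdot z_n/|z_n|$. If $\zeta\le0$, all $Y_{nj}$ vanish. Otherwise, let $t$ be the largest number below $2\zeta$ of the form $2^j|z_n|$ with $j\in\mathbb Z$. Summing two geometric series gives

$$
\sum_jY_{nj}\le4\zeta t-\tfrac43t^2\le3\zeta^2.
$$

The entries of $U$ are independent, symmetric and bounded by one, so $\langle e^{\lambda\zeta}\rangle\le e^{\lambda^2/2}$ for all real $\lambda$. Averaging over a centered Gaussian $\lambda$ of variance $3/4$ gives $\langle e^{3\zeta^2/8}\rangle\le2$. Because $e^y-1$ is superadditive for $y\ge0$, it follows that $\sum_j\langle e^{Y_{nj}/8}-1\rangle\le1$. This also holds trivially if $z_n=0$.

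Jensen's inequality now gives

$$
\frac1J\sum_j\Big\langle\max_nY_{nj}\Big\rangle\le8\ln\Big(1+\frac1J\sum_{n,j}\langle e^{Y_{nj}/8}-1\rangle\Big)\le8\ln\Big(1+\frac NJ\Big).
$$

With Eqs. (C2) and (C3), we obtain $G_N\le112\,(I/k)\ln(1+9N/\Lambda)$. Together with $G_N\le I$, this proves the upper bound in Eq. (13) for $I\le1/16$.

### 4. A block measurement

For larger $I$ we use the standard random-access argument. Take $b$ blocks of $s$ states, with $bs\le d$, and leave any remaining states unoccupied. Let $M=(M_1,\dots,M_b)$ have independent entries uniform on $\{1,\dots,s\}$. Let $X=(B,M_B)$, where the block $B$ is uniform and independent of $M$. Then

$$
I_{X;M}=\ln s,\qquad I_{X;L}=\frac1b\sum_{i=1}^bI_{M_i;L}\le\frac{I_{M;L}}b\le\frac{\ln N}b.\tag{C4}
$$

The first inequality uses the independence of the $M_i$. Both inequalities remain valid when $L$ is a randomized function of $M$.

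For $1/16<I\le\ln2$, take $s=2$ and $b=\lfloor d/2\rfloor$, and erase the outcome with probability $1-I/\ln2$. The information is then $I$, and $G_N\le3(\ln N)/d$. Since $I\asymp1$ and $\Lambda\le7$ in this range, the upper bound in Eq. (13) follows here as well.

## Appendix D: The dissipation law for all parameters

Here we prove Eq. (9). Put $\ell=\ln(2+d/\ln2N)$ and $\mu=\min\{I,\ell\}$. We always have $\Theta\asymp\min\{1,(\Lambda/N)^{2/k}\}$. For $I\ge1/16$ we have $\Lambda\le7$, and hence $\Theta\asymp N^{-2/k}$.

*Upper bound.* If $I\le\ell$, combine Eq. (7) with $\Sigma^*\le I$. Now suppose $I>\ell$, which implies $I>\ln2$.

For $N\ge10^k$, apply Eq. (6) to the unit ball centered at the origin. This gives $\Sigma^*\le200N^{-2/k}\lesssim\ell\,\Theta$.

For $N<10^k$ we have $\Theta\asymp1$. Divide the states into $b=1+\lfloor\log_{10}N\rfloor$ nonempty blocks of size at most $\lceil d/b\rceil$. By Eq. (6) for $b$ states, $10^{b-1}\le N$ distributions approximate every vector of block probabilities within divergence $2$. (For $b=1$ this is trivial.) Extend them uniformly inside each block. The chain rule for $D$ gives $\Sigma^*\le2+\ln\lceil d/b\rceil\lesssim\ell$, since $b\asymp\ln2N$.

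*Lower bound.* For $I\le1/16$, use Eq. (8). For $I>1/16$, Eq. (8) and monotonicity in $I$ give $\Sigma^*\gtrsim N^{-2/k}$, which suffices when $\mu\le4$.

If $\mu>4$, use the block measurement with $b=\lceil\ln2N\rceil\le2\ln2N$ and $s=\lfloor\min\{e^I,d/b\}\rfloor$. Then $\ln s\le I$ and $s\ge e^\mu/2-2\ge e^{\mu-1}$. Equation (C4) yields

$$
\Sigma_N\ge\ln s-1\ge\mu-2\ge\mu\Theta/2.
$$

## Appendix E: Work from small repertoires

Here we prove Eq. (12). States with $p_x=0$ are never occupied and are omitted from the sums. For a quench to $c_x\propto p_xe^{f_x}$, Eq. (A3) gives

$$
D(q\|p)-D(q\|c)\ge w(q,f):=\sum_x\left[(q_x-p_x)f_x-p_x\psi(f_x)\right],\tag{E1}
$$

where $\psi(t)=e^t-1-t$. Thus $G_N\ge\langle\max_nw(q,f^{(n)})\rangle$ for any $N$ shift vectors $f^{(n)}$. Let $w_B$, $\Phi_B$ and $h_B$ denote the sums defining $w$, $\Phi(q,p)$ and $|\sqrt q-\sqrt p|^2$, restricted to a block $B$ of states.

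### 1. One block

Suppose $B$ has at most $s$ states, and fix an amplitude $a>0$. Set $\tau=a/(24s)^2$ and define $u_x>0$ by $p_x\psi(u_x)=\tau$. Take $f_x=\sigma_xu_x$, with independent uniform signs $\sigma_x$. We show that

$$
h_B\le a\quad\Longrightarrow\quad\mathbb E_\sigma[w_B]_+\ge\frac{\Phi_B-a/8}{140\,s}.\tag{E2}
$$

Let $y_x=(q_x-p_x)u_x$ and $h_x=(\sqrt{q_x}-\sqrt{p_x})^2$. We first claim that

$$
\phi(q_x,p_x)\le\tau+|y_x|\left(1+2\sqrt{h_x/\tau}\right).\tag{E3}
$$

Drop the index and write $g=pe^u$. There are four cases.

1. If $q\ge g$, then $\phi(q,p)=y-\tau+\phi(q,g)$. By Eq. (A1), $\phi(q,g)\le(\sqrt q-\sqrt g)(q-g)/\sqrt g\le\sqrt h\,(q-p)/\sqrt g$. Since $\psi(u)\le u^2e^u$, we have $\tau\le gu^2$. Hence $\phi(q,g)\le y\sqrt{h/\tau}$.
2. If $p\le q<g$, then $\phi(q,p)\le\phi(q,p)+\phi(p,q)=(q-p)\ln(q/p)\le y$.
3. If $q<p\le\tau$, then $\phi(q,p)\le p\le\tau$.
4. If $q<p$ and $p>\tau$, then $\psi(u)<1$, so $u<3/2$. The ratio $\psi(u)/u^2$ is increasing and is below one at $3/2$, so $\tau\le pu^2$. Thus $|y|\ge u\sqrt{ph}\ge\sqrt{\tau h}$, and Eq. (A1) gives $\phi(q,p)\le2h\le2|y|\sqrt{h/\tau}$.

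This proves Eq. (E3). Summing it over $B$ and using the Cauchy–Schwarz inequality, the vector $y=(y_x)_{x\in B}$ satisfies

$$
\Phi_B\le s\tau+|y|\left(\sqrt s+2\sqrt{a/\tau}\right)\le\frac a{576}+49s|y|.
$$

Since $\psi(-u)\le\psi(u)$, we have $w_B\ge\sigma\cdot y-s\tau$. The variable $\sigma\cdot y$ is symmetric, and the sharp Khintchine inequality [17] states that $\mathbb E_\sigma|\sigma\cdot y|\ge|y|/\sqrt2$. Therefore

$$
\mathbb E_\sigma[w_B]_+\ge\frac{|y|}{2\sqrt2}-\frac{s\tau}2\ge\frac1{98\sqrt2\,s}\left[\Phi_B-\left(\frac1{576}+\frac{98\sqrt2}{1152}\right)a\right].
$$

The coefficient of $a$ is below $1/8$, and $98\sqrt2<140$. As the left side is nonnegative, Eq. (E2) follows.

### 2. Many blocks and shells

Divide the states into $b\le d$ blocks of size at most $s=\lceil d/b\rceil\le2d/b$. The repertoire has one shift vector for each shell value $r$ and each list of nonnegative integers $(\nu_B)$ with sum at most $2b$. On block $B$, this vector is zero if $\nu_B=0$, and otherwise it is the shift above with $a=\nu_Br/b$. There are at most $\Lambda\binom{3b}b\le7^b\Lambda$ such vectors.

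For a posterior in shell $r$, choose $\nu_B=\max\{1,\lceil bh_B/r\rceil\}$. These integers sum to at most $2b$. Each amplitude is at least $h_B$, and the amplitudes sum to at most $2r$. Now reset $\nu_B$ to zero on every block where $w_B<0$. Equations (E2) and (5) give

$$
\mathbb E_\sigma\Big\langle\max_nw(q,f^{(n)})\Big\rangle\ge\frac{I-\langle r_m\rangle/4}{140s}\ge\frac I{560s}\ge\frac{Ib}{1120\,d}.\tag{E4}
$$

Some fixed choice of signs does at least as well as this average.

If $N\ge7\Lambda$, take $b=\min\{d,\lfloor\log_7(N/\Lambda)\rfloor\}$. Since $\lfloor\log_7t\rfloor\ge\frac14\ln(1+t)$ for $t\ge7$, Eq. (12) follows.

If $2\le N<7\Lambda$, take $b=1$. Only one nonzero shift is then used per shell, and the shells contribute nonnegative amounts totaling at least $I/(560d)$. As in Ref. [10], keep only the largest contributions. Retaining $f=0$ and the best $\min\{\Lambda,N-1\}$ shifts gives

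$$
G_N\ge\frac I{560\,d}\min\left\{1,\frac{N-1}\Lambda\right\}.
$$

The minimum is at least $\frac14\ln(1+N/\Lambda)$ in this range, which completes the proof.

## Appendix F: The exact asymptotic coefficient

We use Zador's theorem on manifolds (Theorem 1.2 of Ref. [18]) in the following form. Consider the uniform probability measure on a compact region of area $\mathcal A'>0$ in the unit sphere $\mathbb S\subset\mathbb R^d$. The least mean squared geodesic distance to a set of $n$ points is asymptotic to $Q_k(\mathcal A'/n)^{2/k}$. Moreover, the uniform measures on minimizing sets converge weakly to the given measure.

The map $q\mapsto v=\sqrt q$ identifies the simplex with the nonnegative part $\mathbb S_+$ of the sphere. Its area is $\mathcal A=2^{-k}\pi^{d/2}/\Gamma(d/2)$, so $K_d=2Q_k\mathcal A^{2/k}$.

Fix small $\gamma,\epsilon>0$, and let $\Omega_\gamma=\{v\in\mathbb S:\min_xv_x\ge\gamma\}$, with area $\mathcal A_\gamma$. By Eq. (A1), there is $\theta_0>0$ with the following property. If $v\in\Omega_\gamma$ and $z\in\mathbb S$ are at geodesic distance $\theta\le\theta_0$, then $z\in\mathbb S_+$ and

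$$
(2-\epsilon)\theta^2\le D(v^2\|z^2)\le(2+\epsilon)\theta^2,\tag{F1}
$$

where squares of vectors are taken entrywise.

*Lower bound.* Let $\sqrt{\rho_m}$ be uniform on $\mathbb S_+$, which is the Jeffreys distribution. Given $N$ quenches, enlarge the set $\{\sqrt{c_n}\}$ by a fixed finite $(\theta_0/3)$-net of $\mathbb S$.

A quench at distance $\theta>\theta_0$ from $v$ has $D\ge|v-z|^2\ge(2\theta_0/\pi)^2$. This exceeds twice the squared distance from $v$ to the net. Together with Eq. (F1), the loss at each $v\in\Omega_\gamma$ is therefore at least $2-\epsilon$ times its squared distance to the enlarged set. That set has $N+O(1)$ points, so

$$
\liminf_{N\to\infty}N^{2/k}\Sigma_N\ge(2-\epsilon)\frac{\mathcal A_\gamma}{\mathcal A}\,Q_k\mathcal A_\gamma^{2/k}.
$$

The right side tends to $K_d$ as $\epsilon,\gamma\to0$.

*Upper bound.* We construct a random repertoire with small mean loss at every posterior.

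The boundary layer $\mathbb S_+\setminus\Omega_\gamma$ lies within distance $O(\gamma)$ of finitely many $(k-1)$-dimensional faces. It can therefore be covered by $O(\gamma^{1-k})$ balls of radius $\gamma$, with constants depending only on $d$. For large $N$, apply Eq. (6) to each ball with $N'=(200/K_d)^{k/2}\gamma^kN$. The loss throughout the layer is then at most $K_dN^{-2/k}$. This uses at most $C_d\gamma N$ quenches, for some $C_d$ depending only on $d$.

For the interior, take $\gamma<1/(2C_d)$ and $n=\lfloor2^d(1-2C_d\gamma)N\rfloor$. Let $\mathcal C_n$ be an optimal $n$-point set for the uniform measure on the whole sphere, whose area is $2^d\mathcal A$. Apply a Haar-random rotation $R$, and use the squares of the points of $R\mathcal C_n\cap\mathbb S_+$ as quenches.

Uniformly in $R$, at most $(2^{-d}+o(1))n$ points are retained. Otherwise there would be a violating subsequence along which the rotations $R_n$ converge. The uniform measures on $R_n\mathcal C_n$ would still converge weakly to the uniform measure on $\mathbb S$. This is a contradiction, because $\mathbb S_+$ is closed and has measure $2^{-d}$. The full repertoire thus has at most $N$ elements for large $N$.

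Weak convergence also implies that, for large $N$, every point of the sphere is within $\theta_0$ of $R\mathcal C_n$. Equation (F1) then applies to each $v\in\Omega_\gamma$ and its nearest point, which lies in $\mathbb S_+$. Since $R^{-1}v$ is uniform on $\mathbb S$, the mean loss at $v$ is at most

$$
(2+\epsilon)\,Q_k\left(\frac{2^d\mathcal A}n\right)^{2/k}(1+o(1))=\frac{(1+\epsilon/2)\,K_d+o(1)}{(1-2C_d\gamma)^{2/k}}\,N^{-2/k}.
$$

The error term does not depend on $v$, and the same bound covers the boundary layer. Averaging over the posteriors of any measurement shows that some rotation achieves this bound for that measurement. Taking the supremum over measurements, then $N\to\infty$, and finally $\epsilon,\gamma\to0$ proves Eq. (10).

**Table I. Main notation.**

| Symbol | Meaning |
|---|---|
| $d$, $k$ | Number of system states, and $k=d-1$ |
| $N$, $L$ | Repertoire size and selected action |
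| $\rho_0$ or $p$; $\rho_m$ or $q$ | Initial distribution; posterior |
| $c_n$ | Equilibrium distribution after quench $n$ |
| $\Sigma_N$, $G_N$ | Least entropy production; largest work gain in units of $k_BT$ |
| $\Sigma^*$, $G^*$ | Their worst-case values |
| $\Lambda$, $\Theta$ | Number of shells and loss factor, Eq. (4) |
| $Q_k$, $K_d$ | Zador's constant and the dissipation coefficient, Eq. (10) |
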